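\documentclass[letterpaper,leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\hypo}{hypo}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Inverting the KPZ fixed point]{Inverting the transition probabilities of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition probabilities of the Kardar-Parisi-Zhang (KPZ) fixed point give the law of a growing interface in terms of its initial profile. We invert this map explicitly and find how stable the inversion is. A bounded profile of H\"older regularity $\alpha\in(1/2,2]$ is recovered from the one-point distributions at a single time $t$, by a Hopf-Cole transform followed by a band-limited backward heat flow. Conversely, the position of a periodic pattern of period $\ell$ is forgotten, on bounded windows, up to an error $\exp(-ct\ell^{-3/2})$ in total variation. The two bounds match. The best accuracy with which the initial profile can be reconstructed from $N$ independent local observations is of order $(t/\log N)^{2\alpha/3}$, and one height measurement per observation attains it.
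\end{abstract}

\maketitle

\section{Introduction}

A randomly growing interface gradually loses the memory of the shape it started from. In the one dimensional KPZ universality class \cite{KPZ} the loss is only partial. Heights fluctuate on the scale $t^{1/3}$ and are correlated over distances $t^{2/3}$ whatever the initial shape, but the fluctuations follow (i) the GUE Tracy-Widom law for growth from a seed and (ii) the GOE law for growth from a line. The difference can be measured in the laboratory \cite{TS}.

Corwin, Quastel and Remenik \cite{CQR} proposed that all initial shapes are governed by one scale invariant Markov process, the \emph{KPZ fixed point}. They conjectured a variational formula and a formula for the transition probabilities. The motivation they gave for the second was to tell initial conditions apart from statistics collected at a finite time. The process was constructed by Matetski, Quastel and Remenik \cite{MQR}, who proved a different Fredholm determinant formula for its transition probabilities. The variational formula was established in \cite{DOV,NQR}. Multi-time formulas are now available \cite{JR,Liu}, and recently Rahman \cite{Rah} expanded the kernel of \cite{MQR} in the slope of the initial profile. All of these results go forward, from the profile to the statistics.

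We ask two questions about the opposite direction: 1. Is there a formula for the initial profile in terms of the statistics at one later time? 2. How much of the profile can be resolved if the statistics are known only approximately? Without noise the first answer is no, because the Hopf-Lax evolution erases narrow valleys completely (see \cite{EZ}). For the KPZ fixed point we answer both questions, by means of two estimates: 1. An inversion formula with an error bound (Theorem \ref{t1}), which uses only the exponential moments of the height at single points; and 2. A total variation bound on the transition probabilities (Theorem \ref{t2}), which shows that fine structure is forgotten at a stretched exponential rate. Together they determine, up to constant factors, the modulus of continuity of the inverse map and the minimax error of reconstruction (Theorem \ref{t3}). We know of no earlier quantitative result on this inverse problem.

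Several of the ideas have precedents. That high moments are carried by a single bound state, whose center of mass diffuses, goes back to Kardar \cite{Kar}. This state is the one-cluster term in the replica expansion of \cite{CQR}. Moments and upper tails for general initial data were studied in \cite{CG,GL,GH}, to an accuracy far coarser than is needed here. The method of images is applied to the kernel of \cite{MQR} in \cite{Rah}, though our use of it is local and different. Decay on the scale $k^{3/2}$ was observed numerically for the Fourier transform of the stationary two-point function in \cite{PS}. Band-limited inversion, and lower bounds from two oscillating alternatives, are standard in linear deconvolution \cite{SC,Fan}. In our problem the unknown enters nonlinearly, as the boundary in a Brownian hitting problem inside a Fredholm determinant.

The results have three limitations. The inversion requires regularity above $1/2$, so it does not cover Brownian sample paths. The lower bounds allow each observation to be the whole interface on an arbitrarily placed window of fixed length, but not on the whole line. Finally, the constants in the upper and lower bounds are not matched.

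\section{Hopf-Cole formulation}

\subsection{The KPZ fixed point}
Let $\h(t,x)=\h(t,x;f)$ be the KPZ fixed point with initial profile $f$, normalized as in \cite{MQR}. Throughout, $f$ is deterministic and continuous, with $|f|\le M$. We use the following known facts; see \cite[Sec.~4]{MQR} and \cite[Sec.~1.1]{QR}.

{\bf Symmetries:} The law of $\h$ is covariant under spatial shifts and monotone in $f$. As processes in $x$,
\begin{equation}\label{scale}
\h(t,x;f)\stackrel{\rm dist}{=}t^{1/3}\h(1,t^{-2/3}x;f_t),\qquad f_t(y)=t^{-1/3}f(t^{2/3}y).
\end{equation}

{\bf The kernel:} For any $q$ with $q+\re x>0$, let
\begin{equation}\label{S}
S_x(z)=\frac1{2\pi i}\int_{\re w=q}e^{w^3/3+xw^2+zw}\,dw=e^{2x^3/3-zx}\Ai(x^2-z).
\end{equation}
For a point $p=(y,v)$ of the plane put
\[
\varphi^*_{x,u}(p)=S_{y-x}(v-u),\qquad \varphi_{x,u}(p)=S_{x-y}(v-u).
\]
Then $(\p_y-\p_v^2)\varphi^*=0$ and $(\p_y+\p_v^2)\varphi=0$. Start a Brownian motion with generator $\p_v^2$ at height $v$ at ``time'' $y$. Let $p_+$ be the first point at which it meets $\hypo(f)=\{v\le f(y)\}$ when run to the right, and $p_-$ the first when run to the left. Write $\psi^\pm(p)=\EE\,\psi(p_\pm)$. The kernel
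\begin{equation}\label{K}
K(x,u;x',u')=\int_\R\Big[(\varphi^*_{x,u})^-\varphi_{x',u'}+\varphi^*_{x,u}\varphi_{x',u'}^+-(\varphi^*_{x,u})^-\varphi_{x',u'}^+\Big](y,v)\,dv
\end{equation}
does not depend on the choice of $y$.

{\bf Transition probabilities:} The one-point distributions are
\begin{equation}\label{one}
\pp(\h(1,x)\le r)=\det\big(I-K(x,\cdot\,;x,\cdot)\big)_{L^2(r,\infty)}.
\end{equation}
For several points we use the path integral formula of \cite{MQR}, with its Fredholm series written out. Let $X$ be a finite set with smallest and largest elements $x_-<x_+$. Let $W$ be the $\sigma$-finite measure of Brownian paths on $[x_-,x_+]$ whose starting height is distributed according to Lebesgue measure. For $g:X\to\R$,
\begin{multline}\label{path}
\pp(\h(1,\cdot)\le g\text{ on }X)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det\big[K(x_+,B_i(x_+);x_-,B_j(x_-))\big]_{i,j=1}^n\\
\times\prod_{i=1}^n\big(1-\mathbf 1_{B_i\le g\text{ on }X}\big)\,W(dB_i).
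\end{multline}

\subsection{The inversion operator}
Fix $\alpha\in(1/2,2]$ and $L,M>0$. Let $\F=\F(\alpha,L,M)$ be the class of $f:\R\to[-M,M]$ such that, for all $y,y'$,
\[
|f(y)-f(y')|\le L|y-y'|^\alpha\ \ (\alpha\le1),\qquad |f'(y)-f'(y')|\le L|y-y'|^{\alpha-1}\ \ (\alpha>1).
\]
Constants $c,C>0$ depend at most on $\alpha$. Constants $A$ may also depend on $L$, $M$, $t$ and the fixed intervals that appear. So may the thresholds implied by ``large'' and ``small''. All constants may change from line to line.

Fix an even function $\chi$ which is supported in $[-\frac1{10},\frac1{10}]$, equals $1$ near $0$, and satisfies the Gevrey bounds $|\chi^{(n)}|\le C^{n+1}(n!)^{3/2}$. For $\kappa>0$ define the real function
\begin{equation}\label{Theta}
\Theta_{t,\kappa}(x)=\frac1\pi\int_\R\chi(k/\kappa^2)\exp\Big(ikx+\frac{tk^2}{4\kappa}-\frac{t\kappa^3}{12}\Big)dk,
\end{equation}
and set
\[
Z_\kappa(y)=\int_\R\Theta_{t,\kappa}(x-y)\,\EE\,e^{\kappa\h(t,x;f)}\,dx.
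\]

\begin{theorem}\label{t1}
Let $t>0$. For all large $\kappa$, all $f\in\F$ and all $y\in\R$,
\begin{equation}\label{inv}
\big|e^{-\kappa f(y)}Z_\kappa(y)-1\big|\le CL\kappa^{1-2\alpha}.
\end{equation}
In particular $f=\lim_{\kappa\to\infty}\kappa^{-1}\log Z_\kappa$ uniformly on $\R$, with error at most $CL\kappa^{-2\alpha}$.
\end{theorem}

The formula says that $2\,\EE e^{\kappa\h}$ behaves like the solution of the \emph{linear} equation $\p_tZ=\frac1{4\kappa}\p_x^2Z+\frac{\kappa^3}{12}Z$ with initial data $e^{\kappa f}$. The kernel $\Theta_{t,\kappa}$ runs this equation backward on frequencies up to $\kappa^2/10$. Doing so amplifies errors by a factor exponential in $t\kappa^3$, so the nonlinear terms must be controlled to that precision.

By \eqref{scale} and shift invariance it is enough to prove \eqref{inv} for $t=1$, $y=0$. Write $\Theta=\Theta_{1,\kappa}$. Since $\frac1{12}-\frac1{400}>\frac1{13}$, two integrations by parts give, for $\kappa\ge1$,
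\begin{equation}\label{Thb}
|\Theta(x)|+|\Theta'(x)|\le Ce^{-\kappa^3/13}(1+x^2)^{-1}.
\end{equation}

\subsection{Exponential moments}\label{mom}
We need two facts about the kernel, both proved in Appendix \ref{app}.

\begin{lemma}\label{flux}
Let $\eta(y,v)$ be smooth, with bounded first and second derivatives, equal to $1$ near $\hypo(f)$ and to $0$ for $v\ge M+4$. Put $D=(\p_y\eta-\p_v^2\eta)-2(\p_v\eta)\p_v$. Then
\[
K(x,u;x,u')=\int_{\R^2}D\varphi^*_{x,u}(p)\;\EE\,\varphi_{x,u'}(p_+)\,dp.
\]
\end{lemma}

\begin{lemma}\label{prod}
Let $p=(y,v)$ and $p'=(y+\tau,v')$, with $\tau\ge0$ and $|v|,|v'|\le M+4$. For $j=0,1$, real $x,u,u'$ and every $\sigma\ge\tau+2$,
\begin{multline*}
\big|\p_v^j\varphi^*_{x,u}(p)\,\varphi_{x,u'}(p')\big|\\
\le\exp\Big(\frac{\sigma^3}{12}-\frac{\sigma^2\tau}4-\frac{\sigma(u+u')}2+\frac{(|u-u'|+A)^2}{4\sigma}+A\sigma-|x-y|\Big).
\end{multline*}
\end{lemma}

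Note that for $\sigma=\tau+2$ the quantity $\sigma^3/12-\sigma^2\tau/4+A\sigma$ is bounded above uniformly in $\tau$.

{\bf Removing the determinant:} Let $u,u'\ge0$ and $s=u+u'$. Apply Lemma \ref{prod} with $\sigma=\max(\sqrt{2s},\tau)+2$. Apart from $-|x-y|$, the exponent is at most
\[
\sqrt2\big(\tfrac16-\tfrac12+\tfrac18\big)s^{3/2}+A(1+s)\le A-\tfrac14s^{3/2}.
\]
Lemma \ref{flux}, with $\eta$ a function of $v$ alone, now gives $|K(x,u;x,u')|\le Ae^{-(u+u')^{3/2}/4}$ for all $x$. For $u,u'\ge r\ge1$ this is at most $Ae^{-r^{3/2}/\sqrt2}e^{-(u+u'-2r)/4}$. Write $K_x(u)=K(x,u;x,u)$. Hadamard's inequality in the Fredholm series of \eqref{one} shows that, for $r\ge1$,
\begin{equation}\label{tail}
\begin{gathered}
\pp(\h(1,x)>r)\le Ae^{-r^{3/2}/\sqrt2},\\
\Big|\pp(\h(1,x)>r)-\int_r^\infty K_x(u)\,du\Big|\le Ae^{-\sqrt2\,r^{3/2}}.
\end{gathered}
\end{equation}
Multiply by $\kappa e^{\kappa r}$ and integrate, using $\max_{r\ge0}(\kappa r-\beta r^{3/2})=4\kappa^3/(27\beta^2)$. Uniformly in $x$,
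\begin{equation}\label{moments}
\begin{gathered}
\EE e^{\kappa\h(1,x)}\le e^{8\kappa^3/27+A\kappa^2},\\
\Big|\EE e^{\kappa\h(1,x)}-\int_1^\infty e^{\kappa u}K_x(u)\,du\Big|\le e^{2\kappa^3/27+A\kappa^2}.
\end{gathered}
\end{equation}
Because $\frac2{27}<\frac1{13}$, it follows from \eqref{Thb} that
\begin{equation}\label{step1}
Z_\kappa(0)=\int_\R dx\,\Theta(x)\int_1^\infty du\,e^{\kappa u}K_x(u)+O(e^{-c\kappa^3}).
\end{equation}

{\bf Choice of cutoff:} Let $\gamma=\min(\alpha,3/5)$, so that $1/2<\gamma<2/3$. Every $f\in\F$ satisfies $|f(y)-f(y')|\le A|y-y'|^\gamma$. Let $\bar f$ be a mollification of $f$ on the scale $\kappa^{-2}$. Since $2\gamma>1$, for large $\kappa$ we have $|\bar f-f|\le1/\kappa$ and $|\bar f'|\le\kappa$. From now on take $\eta=\eta_0(\kappa(v-\bar f(y)))$, where $\eta_0$ is smooth, equals $1$ on $(-\infty,2]$ and vanishes on $[3,\infty)$. Then $D$ is supported in the strip
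\[
\Sigma=\{f(y)+1/\kappa\le v\le f(y)+4/\kappa\},
\]
and its two coefficients are bounded by $C\kappa^2$ and $C\kappa$ respectively.

{\bf Passing to plane waves:} Put $k=\kappa^2\omega$, $a=\frac\kappa2(1+i\omega)$ and $b=\frac\kappa2(1-i\omega)$, so that $a+b=\kappa$ and $a^2-b^2=ik$. Define
\[
\psi^*_k(y,v)=e^{av+a^2y},\qquad\psi_k(y,v)=e^{bv-b^2y},
\]
\[
\Phi(p,p')=\frac1{2\pi\kappa}\int\chi(k/\kappa^2)\,D\psi^*_k(p)\,\psi_k(p')\,dk.
\]
If $G$ is analytic on the disc $|\omega|\le\frac14$, then
\begin{equation}\label{gev}
\Big|\int\chi(\omega)G(\omega)e^{i\omega Y}d\omega\Big|\le Ce^{-c_0|Y|^{2/3}}\sup_{|\omega|\le1/4}|G|
\end{equation}
for some absolute $c_0>0$. Indeed, by Cauchy's estimates the $n$th derivative of $\chi G$ is at most $C^{n+1}(n!)^{3/2}\sup|G|$, and one integrates by parts $\lfloor c|Y|^{2/3}\rfloor$ times. On this disc $|a|,|b|\le\frac58\kappa$ and $\re b^2\ge\kappa^2/10$, and for $p\in\Sigma$ we have $|D\psi_k^*/\psi_k^*|\le C\kappa^2$.

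For $p,p'$ as in Lemma \ref{prod}, set $Y=\kappa^2y$ and $T=\kappa^2\tau$. Then $\psi^*_k(p)\psi_k(p')=e^{i\omega Y}e^{av+bv'-b^2\tau}$, so
\begin{equation}\label{Phib}
|\Phi(p,p')|\le\exp\big(A\kappa-T/10-c_0|Y|^{2/3}\big).
\end{equation}
We claim that
\begin{equation}\label{step2}
Z_\kappa(0)=\int_\Sigma\EE\,\Phi(p,p_+)\,dp+O(e^{-c\kappa^3}).
\end{equation}
Insert Lemma \ref{flux} in \eqref{step1}; Lemma \ref{prod} with $\sigma=\max(3\kappa/2,\tau+2)$ justifies Fubini's theorem. It then suffices to show that
\[
\Phi_1(p,p')=\int_\R dx\,\Theta(x)\int_1^\infty du\,e^{\kappa u}D\varphi^*_{x,u}(p)\,\varphi_{x,u}(p')
\]
differs from $\Phi(p,p')$ by at most $e^{-c\kappa^3}(1+y^2)^{-1}$, uniformly in $\tau$.

Suppose first that $\tau>\kappa/2$. The same choice of $\sigma$ has $\sigma\le3\tau$, so it bounds the $u$ integral by $e^{A\kappa-|x-y|}$. Hence $\Phi_1$ is negligible by \eqref{Thb}, and $\Phi$ is negligible by \eqref{Phib}.

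Suppose next that $\tau\le\kappa/2$. Lemma \ref{prod} with $\sigma=\kappa/2+2$ bounds the integral over $u<1$ by $\exp(\kappa^3/96+A\kappa^2-|x-y|)$. By \eqref{Thb} we may therefore extend the $u$ integral to $\R$. The extended integral can be computed. By \cite[Lemma 2.6]{Oko}, for $\rho>0$,
\[
\int_\R e^{\rho u}\Ai(u+z)\Ai(u+z')\,du=\frac1{\sqrt{4\pi\rho}}\exp\Big(\frac{\rho^3}{12}-\frac{\rho(z+z')}2-\frac{(z-z')^2}{4\rho}\Big).
\]
Use this with $\rho=\kappa-\tau$ and the second expression in \eqref{S}. With $m=x-y-\tau/2$,
\begin{multline*}
\int_\R e^{\kappa u}\varphi^*_{x,u}(p)\varphi_{x,u}(p')\,du\\
=\frac1{\sqrt{4\pi(\kappa-\tau)}}\exp\Big(\frac{\kappa^3}{12}-\frac{\kappa^2\tau}4+\frac{\kappa(v+v')}2-\frac{(2\kappa m-v+v')^2}{4(\kappa-\tau)}\Big).
\end{multline*}
This is a Gaussian in $x$, and its integral against $e^{ikx}$ equals
\[
\frac1{2\kappa}\exp\Big(\frac{\kappa^3}{12}-\frac{k^2}{4\kappa}\Big)\psi^*_k(p)\psi_k(p').
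\]
Apply $D$ and compare with \eqref{Theta}. The extended integral is exactly $\Phi(p,p')$, which proves \eqref{step2}.

\subsection{Reflection in the tangent line}
It remains to evaluate \eqref{step2}. By \eqref{Phib}, the region $|y|>1$ contributes $O(e^{-c\kappa^{4/3}})$. Let $f_0=f(0)$. Let $\theta=f'(0)$ if $\alpha>1$ and $\theta=0$ otherwise, so that $|\theta|\le A$. The function
\[
\Psi_k(y,v)=\exp\big(bf_0+(\theta-b)(v-f_0)-(\theta-b)^2y\big)
\]
solves $(\p_y+\p_v^2)\Psi_k=0$ and agrees with $\psi_k$ on the line $v=f_0+\theta y$. For real $|k|\le\kappa^2/10$ and large $\kappa$ it is bounded on every quadrant $[y,\infty)\times[-M,\infty)$. Optional stopping therefore gives $\EE\Psi_k(p_+)=\Psi_k(p)$. We split $\psi_k=\Psi_k+(\psi_k-\Psi_k)$ in the definition of $\Phi$.

{\bf The remainder:} Write $p_+=(y',f(y'))$ with $y'=y+\tau$, and let $\zeta=f(y')-f_0-\theta y'$. Then $|\zeta|\le L\kappa^{-2\alpha}(|Y|+T)^\alpha$, and
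\[
\psi^*_k(p)(\psi_k-\Psi_k)(p_+)=e^{\kappa f_0+i\omega Y}\,e^{a(v-f_0)+b\theta y'-b^2\tau}\big(e^{b\zeta}-e^{(\theta-b)\zeta}\big).
\]
On the disc $|\omega|\le\frac14$ the last factor is at most $2\kappa|\zeta|e^{\kappa|\zeta|}$. For $p\in\Sigma$, $|y|\le1$ and large $\kappa$,
\begin{align*}
\kappa\big(|v-f_0|+|\theta y'|+|\zeta|\big)&\le4+A\kappa^{1-2\gamma}(|Y|^\gamma+T^\gamma)+AT/\kappa\\
&\le5+\tfrac12c_0|Y|^{2/3}+T/20.
\end{align*}
By \eqref{gev}, the contribution of $\psi_k-\Psi_k$ to $\Phi(p,p_+)$ is at most
\[
CL\kappa^{4-2\alpha}e^{\kappa f_0}(|Y|+T)^\alpha e^{-T/20-c_0|Y|^{2/3}/2}.
\]
Take the supremum over $T$ and integrate over $\Sigma$. The strip has vertical width $3/\kappa$ and $dy=\kappa^{-2}dY$, so the total is at most $CL\kappa^{1-2\alpha}e^{\kappa f_0}$.

{\bf The main term:} We have $D\psi^*_k=(\p_y-\p_v^2)(\eta\psi^*_k)$, and $\Psi_k$ solves the adjoint equation. Integration by parts in $v$ gives
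\[
\int\Psi_kD\psi^*_k\,dv=\big(\Psi_k\p_v\psi^*_k-\psi^*_k\p_v\Psi_k\big)(y,f_0)+\frac d{dy}\int(\eta-\mathbf 1_{v\le f_0})\psi^*_k\Psi_k\,dv.
\]
Integrate over $|y|\le1$ and against $\chi(k/\kappa^2)\,dk$. The last term leaves boundary values at $y=\pm1$. There $\psi_k^*\Psi_k$ is $e^{\pm i\omega\kappa^2}$ times an analytic function of $\omega$ bounded by $e^{A\kappa}$, so these values are $O(e^{-c\kappa^{4/3}})$ by \eqref{gev}. The first term on the right equals
\[
(\kappa-\theta)\,e^{\kappa f_0}\exp\big((ik+\kappa\theta)(1-\theta/\kappa)y\big).
\]
Substitute $s=\kappa^2(1-\theta/\kappa)y$. Up to the boundary values, the contribution of $\Psi_k$ to \eqref{step2} is
\[
e^{\kappa f_0}\int_{|s|\le\kappa^2-\theta\kappa}e^{\theta s/\kappa}\check\chi(s)\,ds,\qquad\check\chi(s)=\frac1{2\pi}\int\chi(\omega)e^{i\omega s}d\omega.
\]
The function $\check\chi$ has integral $1$, its higher moments vanish, and $|\check\chi(s)|\le Ce^{-c_0|s|^{2/3}}$. On the domain of integration $|\theta s/\kappa|\le A|s|^{1/2}$. Expanding the exponential to third order shows that the integral is within $A\kappa^{-4}$ of $1$.

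Since $\alpha\le2$ and $|f_0|\le M$, all errors other than the remainder are $o(\kappa^{1-2\alpha}e^{\kappa f_0})$, uniformly over $\F$. This proves Theorem \ref{t1}. \qed

\section{Transition probability formulation}

We now show that no procedure does essentially better. The obstruction is the following bound, which requires no H\"older regularity.

\begin{theorem}\label{t2}
Let $f$ be continuous, with period $\ell$ and $|f|\le M$. For every interval $J$ of length at most $R$ and every $s\in\R$, the total variation distance between the laws of $\h(t,\cdot)|_J$ and $\h(t,\cdot+s)|_J$ is at most
\[
A\exp\big(-ct\ell^{-3/2}\big).
\]
Here $c$ is absolute and $A$ depends only on $t$, $M$ and $R$.
\end{theorem}

Fix $t,R>0$. We compare the statistics produced by two profiles in two ways. The distance
\[
d_0(f,\tilde f)=\sup_{x,r}\big|\pp(\h(t,x;f)\le r)-\pp(\h(t,x;\tilde f)\le r)\big|
\]
sees only one-point distribution functions. The larger distance $d_R(f,\tilde f)$ is the supremum, over intervals $J$ of length $R$, of the total variation distance between the laws of $\h(t,\cdot;f)|_J$ and $\h(t,\cdot;\tilde f)|_J$.

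We also consider an experiment made of $N$ independent runs from the same unknown $f\in\F$. Before each run the observer chooses an interval of length $R$, possibly at random and in light of earlier runs, and then records $\h(t,\cdot)$ on it. For a fixed nonempty bounded interval $I$ let
\[
\mathcal R_N=\inf\,\sup_{f\in\F}\,\EE\sup_{y\in I}|\hat f(y)-f(y)|,
\]
where the infimum is over all observation strategies and all estimators $\hat f$.

\begin{theorem}\label{t3}
Let $\alpha\in(1/2,2]$. There are $c,C>0$, depending only on $\alpha$, such that:
\begin{enumerate}
\item \emph{Stability.} For $d=d_0$ or $d=d_R$, and all small $\e$, the quantity
\[
\Omega(\e)=\sup\big\{\|f-\tilde f\|_\infty:\ f,\tilde f\in\F,\ d(f,\tilde f)\le\e\big\}
\]
satisfies
\[
cL\Big(\frac t{\log(1/\e)}\Big)^{2\alpha/3}\le\Omega(\e)\le CL\Big(\frac t{\log(1/\e)}\Big)^{2\alpha/3}.
\]
\item \emph{Reconstruction.} For all large $N$,
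\[
cL\Big(\frac t{\log N}\Big)^{2\alpha/3}\le\mathcal R_N\le CL\Big(\frac t{\log N}\Big)^{2\alpha/3}.
\]
The upper bound is attained by the estimator \eqref{est}, which uses a single height from each run.
\end{enumerate}
\end{theorem}

Thus $N$ runs resolve lengths of order $(t/\log N)^{2/3}$. This improves on the correlation length $t^{2/3}$ by the factor $(\log N)^{2/3}$, and by no more. By \eqref{scale} it suffices to prove both theorems for $t=1$.

\subsection{Signed mixtures of Brownian paths}
We prove Theorem \ref{t2}. We may assume that $\ell$ is small, that $J=[x_-,x_+]$ with $x_-\in[0,1]$ and $x_+=x_-+R$, and that $s\in[0,1]$. The following bound is proved in Appendix \ref{app}. We write $u_\pm$ for the positive and negative parts of $u$.

\begin{lemma}\label{global}
The kernel \eqref{K} is entire in its four variables. Let $\beta\ge1$ satisfy $\beta\ge2|x|$, $\beta\ge2|x'|$, and $\beta^2\ge M+|\im z|+(\re z)_-$ for $z=u,u'$. Then
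\[
|K(x,u;x',u')|\le\exp\big(C\beta^3-\beta\re(u+u')\big).
\]
\end{lemma}

{\bf The kernel is almost shift invariant:} Put $K_s(u,u')=K(x_++s,u;x_-+s,u')$. Since \eqref{K} does not depend on $y$, this is an entire function of $s$ with period $\ell$. Let $u,u'$ be real, $|\re s|\le1$ and $|\im s|\le H$. In Lemma \ref{global} take
\[
\beta=A+2H+(u_-+u'_-)^{1/2}+\delta(u_++u'_+)^{1/2},
\]
with $\delta$ a small absolute constant. Young's inequality gives
\begin{equation}\label{rho}
|K_s(u,u')|\le Ae^{CH^3}\rho(u)\rho(u'),\qquad\rho(u)=\exp\big(Cu_-^{3/2}-cu_+^{3/2}\big).
\end{equation}
By shifting the contour, the $n$th Fourier coefficient of $s\mapsto K_s(u,u')$ is at most $e^{-2\pi|n|H/\ell}$ times this bound. Choose $H$ to be a small multiple of $\ell^{-1/2}$. For real $s$ we obtain
\begin{equation}\label{diff}
|K_s(u,u')-K_0(u,u')|\le A\e\,\rho(u)\rho(u'),\qquad\e=e^{-c\ell^{-3/2}}.
\end{equation}

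{\bf Determinants:} Let $\Delta_n=\det[K_s(u_i,u'_j)]-\det[K_0(u_i,u'_j)]$, both matrices being $n\times n$. Expanding and using \eqref{rho} with $H=0$ and \eqref{diff},
\[
|\Delta_n|\le n!\,A^n\e\prod_i\rho(u_i)\rho(u'_i).
\]
For a second bound, note that Lemma \ref{global} gives $|K_s(u,u')|\le A\exp(C|u|^{3/2}+C|u'|^{3/2})$ for complex $u$ and $s\in[0,1]$. The entire function $z\mapsto\det[K_s(zu_i,u'_j)]$ vanishes at $0$ to order at least $n(n-1)/2$, by antisymmetry in the $u_i$. The Schwarz lemma on the disc $|z|\le e$ gives
\[
|\Delta_n|\le n!\,A^ne^{-n(n-1)/2}\prod_i\exp\big(C|u_i|^{3/2}+C|u'_i|^{3/2}\big).
\]
Take a geometric mean of the two bounds, giving the second a weight small enough to preserve the decay at $+\infty$. With new absolute constants in $\rho$,
\begin{equation}\label{Delta}
|\Delta_n|\le n!\,A^n\e^{1/2}e^{-cn^2}\prod_i\rho(u_i)\rho(u'_i).
\end{equation}
Each of the two determinants obeys the same bound without the factor $\e^{1/2}$.

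{\bf Total variation:} Fix $r\ge1$ and a finite set $X\subset J$ containing $x_\pm$. If $g\ge-r$, only paths in $E_r=\{\max_JB>-r\}$ contribute to \eqref{path}. On $E_r$ both endpoints of $B$ are at least $-r-\operatorname{osc}B$. The oscillation $\operatorname{osc}B$ has Gaussian tails and is independent of the starting height. Therefore
\[
I_r=\int_{E_r}\rho(B(x_-))\rho(B(x_+))\,W(dB)\le Ae^{Cr^{3/2}}.
\]
As a function of $g\in[-r,\infty)^X$, the product $\prod_i(1-\mathbf 1_{B_i\le g\text{ on }X})$ is the distribution function of the signed measure
\[
\nu_{B_1,\dots,B_n}=\sum_{P\subset\{1,\dots,n\}}(-1)^{|P|}\,\delta_{(-r)\vee\max_{i\in P}B_i|_X},
\]
whose total variation norm is at most $2^n$. Hence \eqref{path} identifies the law of $(-r)\vee\h(1,\cdot+s)$ on $X$ with the absolutely convergent sum
\[
\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{E_r^n}\det\big[K_s(B_i(x_+),B_j(x_-))\big]\,\nu_{B_1,\dots,B_n}\prod_iW(dB_i).
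\]
Only the determinant depends on $s$. By \eqref{Delta}, the laws for $s$ and for $0$ differ in total variation by at most
\[
\e^{1/2}\sum_{n\ge1}(AI_r)^ne^{-cn^2}\le A\e^{1/2}e^{Cr^3}.
\]
This bound does not depend on $X$. Cylinder sets form an algebra generating the Borel sets of $C(J)$, so it holds for the truncated profiles on all of $J$.

To remove the truncation, note that $\h(1,x)$ stochastically dominates $\mathcal A_2(x)-x^2-M$, where $\mathcal A_2$ is the Airy$_2$ process. We have $\pp(\mathcal A_2(x)<-r)\le Ce^{-cr^3}$ \cite{RRV}. We also have $\pp(|\mathcal A_2(x)-\mathcal A_2(x')|>z|x-x'|^{1/2})\le Ce^{-cz^2}$ for $|x-x'|<1$ \cite[Sec.~10]{DOV}. Use the first bound on a grid of mesh $1/r$, and the second, with dyadic chaining, between grid points. This gives
\[
\pp\Big(\min_{[x_-,x_++1]}\h(1,\cdot)<-r\Big)\le Ae^{-cr^3}.
\]
The distance in Theorem \ref{t2} is therefore at most $A\e^{1/2}e^{Cr^3}+Ae^{-cr^3}$. Taking $r^3$ to be a small multiple of $\ell^{-3/2}$ completes the proof. \qed

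\subsection{The resolution limit}
We prove Theorem \ref{t3}, assuming without loss of generality that $0\in I$. Since $d_0\le d_R$, in part (1) we need the lower bound only for $d_R$ and the upper bound only for $d_0$.

{\bf Lower bounds:} For small $\lambda$ the profiles $f_\pm(y)=\pm\frac L2\lambda^\alpha\cos(y/\lambda)$ belong to $\F$. They have period $2\pi\lambda$, are translates of each other, and differ by $L\lambda^\alpha$ at the origin. By Theorem \ref{t2}, $d_R(f_+,f_-)\le\e$ when $\e$ is small and $\lambda=(C\log(1/\e))^{-2/3}$. This gives the lower bound in (1).

Now take $\e=1/(2N)$ and couple the experiments under $f_+$ and $f_-$ one run at a time. As long as the two records agree, the same interval is chosen in both, and the next observations can be made to agree with probability at least $1-\e$. The complete records thus agree with probability at least $1/2$. So for any estimator the two expected errors at the origin add up to at least $L\lambda^\alpha/2$. This gives the lower bound in (2).

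{\bf Upper bounds:} Suppose $d_0(f,\tilde f)\le\e$. For $r\ge1$, by \eqref{tail}, the two distribution functions at $r$ differ by at most $A\e^{1/2}\exp(-r^{3/2}/\sqrt8)$. Integrating against $\kappa e^{\kappa r}$, the two values of $\EE e^{\kappa\h(1,x)}$ differ by at most $\e^{1/2}e^{2\kappa^3}$ for large $\kappa$. Choose $\kappa^3=\frac15\log(1/\e)$. By \eqref{Thb}, the two functions $Z_\kappa$ differ by at most $Ce^{-\kappa^3/2}$. Both are at least $\frac12e^{-\kappa M}$ by Theorem \ref{t1}, which then yields $\|f-\tilde f\|_\infty\le CL\kappa^{-2\alpha}$. This is the upper bound in (1).

For (2), let $X_1,\dots,X_N$ be independent standard Cauchy variables, and in the $i$th run record only the height $\h_i(1,X_i)$. With $\kappa^3=\frac14\log N$, set
\begin{equation}\label{est}
\hat Z(y)=\frac\pi N\sum_{i=1}^N(1+X_i^2)\,\Theta(X_i-y)\,e^{\kappa\h_i(1,X_i)},\qquad\hat f=\frac1\kappa\log\hat Z,
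\end{equation}
where $\hat Z$ is clipped to $[e^{-\kappa M},e^{\kappa M}]$ before the logarithm is taken. Before clipping, $\EE\hat Z=Z_\kappa$. By \eqref{Thb}, each summand and its $y$ derivative are at most $Ae^{\kappa\h_i(1,X_i)}$ on bounded sets of $y$. By \eqref{moments} with $2\kappa$ in place of $\kappa$, their second moments are at most $e^{3\kappa^3}$. The one dimensional Sobolev inequality gives
\[
\EE\sup_I|\hat Z-Z_\kappa|^2\le Ae^{3\kappa^3}/N=Ae^{-\kappa^3}.
\]
Outside an event of probability $Ae^{-\kappa^3/2}$ we thus have $\sup_I|\hat Z-Z_\kappa|\le e^{-\kappa^3/4}$, and then $\sup_I|\hat f-f|\le CL\kappa^{-2\alpha}$ by Theorem \ref{t1}. On the exceptional event the error is at most $2M$. This completes the proof. \qed

\appendix

\section{Estimates on the kernel}\label{app}

Here we prove Lemmas \ref{global}, \ref{prod} and \ref{flux}, in that order. We use repeatedly that the time $\tau$ needed to reach $\hypo(f)$ from height $v$ satisfies
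\begin{equation}\label{hit}
\EE e^{-\beta^2\tau}\le e^{-\beta(v-M)_+},\qquad\beta>0.
\end{equation}
We also use that a path started above the graph of $f$ stops at a height in $[-M,M]$.

\begin{proof}[Proof of Lemma \ref{global}]
Let $|x|\le\beta/2$, $|\im z|\le\beta^2$ and $\tau\ge0$. In the integral \eqref{S} for $S_{x-\tau}(z)$ take $q=\beta+2\tau$, so that $q+\re x-\tau\ge q/2$. The modulus of the integrand is a Gaussian in $\im w$, and integrating it gives
\begin{align*}
\log|S_{x-\tau}(z)|&\le\frac{q^3}3+q^2\Big(\frac\beta2-\tau\Big)+q\re z+\frac{(q\beta+\beta^2)^2}{2q}\\
&\le-\frac{q^3}6+q^2\beta+2q\beta^2+q\re z.
\end{align*}
Consequently, if $\tau=0$ or $\re z\le\beta^2$,
\begin{equation}\label{Sb}
|S_{x-\tau}(z)|\le\exp\big(C\beta^3+\beta\re z-9\beta^2\tau\big).
\end{equation}
Take $y=0$ in \eqref{K}. By \eqref{Sb} and \eqref{hit},
\begin{align*}
|\varphi_{x',u'}(0,v)|&\le e^{C\beta^3-\beta\re u'+\beta v}&&\text{for all }v,\\
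|\varphi^+_{x',u'}(0,v)|&\le e^{C\beta^3-\beta\re u'-3\beta(v-M)_+}&&\text{for }v>f(0).
\end{align*}
The same bounds hold for $\varphi^*$ and $(\varphi^*)^-$. For $v\le f(0)$ the integrand in \eqref{K} is just $\varphi^*\varphi$. Integrating in $v$ and using $M\le\beta^2$ gives the stated bound. The domination is locally uniform, so $K$ is entire.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prod}]
Let $m=x-y-\tau/2$, $d=m+\tau/2$ and $d'=m-\tau/2$. By \eqref{S},
\[
\varphi^*_{x,u}(p)\varphi_{x,u'}(p')=e^{-\frac23(d^3-d'^3)+(v-u)d-(v'-u')d'}\Ai(d^2+u-v)\Ai(d'^2+u'-v').
\]
The contour integral for $\Ai$ shows that $|\Ai(z)|+|\Ai'(z)|\le C\beta e^{\beta^3/3-\beta z}$ for real $z$ and $\beta\ge1$. Take $\beta=(\sigma-\tau)/2$, and use
\[
d^3-d'^3=3m^2\tau+\tfrac14\tau^3,\qquad d^2+d'^2=2m^2+\tfrac12\tau^2,
\]
\[
\tfrac23\beta^3-\tfrac16\tau^3-\tfrac12\beta\tau^2=\tfrac1{12}\sigma^3-\tfrac14\sigma^2\tau.
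\]
For $j=0,1$, the logarithm of the quantity to be bounded is then at most
\[
\frac{\sigma^3}{12}-\frac{\sigma^2\tau}4-\frac{\sigma(u+u')}2-(\sigma+\tau)m^2-(u-u')m+A(\sigma+|m|).
\]
Add and subtract $|x-y|\le|m|+\sigma$, and maximize over $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flux}]
Fix $x,u,u'$, on which constants may now depend. Write $\varphi^*=\varphi^*_{x,u}$ and $\varphi=\varphi_{x,u'}$, and let
\[
Q(y)=\int(1-\eta)\varphi^*\varphi^+(y,v)\,dv.
\]
Off $\hypo(f)$ we have $(\p_y+\p_v^2)\varphi^+=0$. By \eqref{Sb} and \eqref{hit} with $\beta$ large, $\varphi^+$ decays faster than any exponential as $v\to\infty$, locally uniformly in $y$. By interior estimates so do its derivatives. The function $\varphi^*$ and its derivatives grow at most exponentially. Integration by parts therefore gives
\[
Q'(y)=\int\varphi^+(\p_y-\p_v^2)\big((1-\eta)\varphi^*\big)\,dv=-\int\varphi^+D\varphi^*\,dv.
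\]
This is integrable in $y$ by Lemma \ref{prod} with $\sigma=\tau+2$. It remains to show that $Q(+\infty)=0$ and $Q(-\infty)=K(x,u;x,u')$.

From \eqref{S}, $|S_s(z)|\le e^{1+s+z}$ for $s\ge0$, and $|S_{-s}(z)|\le Ae^{z-s^3/2}$ for $s\ge1$ and $z$ bounded above. For large positive $y$ and $v>f(y)$, these bounds and \eqref{hit} give
\[
|\varphi^+(y,v)|\le Ae^{-y^3/3-2(v-M)_+},\qquad|\varphi^*(y,v)|\le Ae^{y+v}.
\]
Hence $Q(+\infty)=0$. Next, by \eqref{K},
\[
K(x,u;x,u')-Q(y)=\int\big[\eta\varphi^*\varphi^++(\varphi^*)^-(\varphi-\varphi^+)\big](y,v)\,dv.
\]
Let $y$ be large and negative. Then $|\varphi|+|\varphi^+|\le Ae^{|y|}(1+e^v)$. The first term lives on $v\le M+4$, where $|\varphi^*|\le Ae^{v-|y|^3/3}$. The second lives on $v>f(y)$, where $|(\varphi^*)^-|\le Ae^{-|y|^3/3-2(v-M)_+}$. So the integral tends to $0$ as $y\to-\infty$.
\end{proof}

\end{document}
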